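\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\def\d{{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\hcA}{\widehat{\mathcal A}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\g}{\mathsf g}
\newcommand{\hy}{\widehat y}
\newcommand{\tf}{\widetilde f}
\newcommand{\tK}{\widetilde K}
\newcommand{\tC}{\widetilde C}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\un}{{1\!\!1}}
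\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Hamiltonian structures of the DR hierarchy]{Classification of the Hamiltonian structures of the DR hierarchy in the semisimple case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dubrovin--Zhang and double ramification (DR) hierarchies of a semisimple cohomological field theory (CohFT) are bihamiltonian when the CohFT is homogeneous, but homogeneity is known not to be necessary. For an F-CohFT, not even one Poisson bracket is given in advance. In this paper we find all Hamiltonian structures of the DR hierarchy of any semisimple CohFT, and of any F-CohFT in the Givental orbit of a sum of rank~$1$ theories with nonzero dispersion. They correspond to the solutions of an explicit linear condition on the $R$-matrix. As a consequence, we characterize, in every rank, the semisimple CohFTs whose hierarchy is bihamiltonian. We prove the conjecture of Buryak, Xu and Yang that the bihamiltonian DR hierarchies of rank~$1$ form a two-parameter family containing the Camassa--Holm hierarchy, and we give their $R$-matrices in closed form. We also obtain a DR hierarchy of Camassa--Holm type for every semisimple Dubrovin--Frobenius manifold.
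\end{abstract}


\maketitle

\section{Introduction}

The Dubrovin--Zhang (DZ) hierarchy of a semisimple cohomological field theory (CohFT) is a Hamiltonian integrable system \cite{DZ01,BPS12}. It is Miura equivalent \cite{BLS24} to the double ramification (DR) hierarchy of \cite{Bur15}. If the CohFT is homogeneous, the dispersionless limit has a second Poisson bracket \cite{Dub96}, and Liu, Wang and Zhang proved that this bracket extends polynomially to all genera \cite{LWZ21}. Buryak and Rossi then showed in \cite{BR24} that, on the DR side, it is given by the formula proposed in \cite{BRS21}.\\

Homogeneity is not the only source of a second bracket. Dubrovin, Liu, Yang and Zhang asked which Hodge hierarchies of a point, that is, which hierarchies of rank~$1$ CohFTs, are bihamiltonian, and conjectured that they form an explicit one-parameter family \cite{DLYZ16}. That these hierarchies are bihamiltonian follows from the Hodge--GUE correspondence \cite{DLYZ20}. The converse was recently proved by Buryak, Xu and Yang \cite{BXY26}, using \cite{YZ23,BR25}. As far as we know, no such classification was available in any higher rank.\\

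The question is wider for F-CohFTs, whose DR hierarchies are systems of conservation laws with no given Poisson bracket \cite{ABLR21}. In rank~$1$, those having a Poisson operator of the form $\d_x+O(\eps)$ were found in \cite{BR25}. On the basis of computations, it was conjectured in \cite{BXY26} that the bihamiltonian ones form a two-parameter family, and that this family contains the Camassa--Holm hierarchy.\\

In this paper we solve the problem in every rank. Theorem~\ref{theorem:main} describes all Poisson operators preserved by the DR hierarchy in terms of the $R$-matrix. For a CohFT, a second bracket exists if and only if the $R$-matrix satisfies either the differential equation familiar from the homogeneous case or a difference equation (Theorem~\ref{theorem:CohFT}). In rank~$1$ we prove the conjecture of \cite{BXY26}, with a closed formula for the $R$-matrix (Theorem~\ref{theorem:rank one}). Finally, every quasihomogeneous semisimple Poisson pencil of hydrodynamic type is the dispersionless limit of a bihamiltonian structure of a DR hierarchy (Theorem~\ref{theorem:realization}).\\

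One ingredient comes from \cite{BR24}. There, an operator that is already known to be polynomial is written as the image of its dispersionless limit under a \emph{purely singular} transformation. The poles have to cancel, and the operator is read off from what remains. Without homogeneity we have no polynomial operator to start from. We therefore enlarge the class and show, by moving along the Givental orbit, that there is always a large supply of invariant \emph{pseudodifferential} operators with polynomial coefficients. The purely singular transformation has poles, but it is local. Comparing the two descriptions, we find that such an operator is local in all genera as soon as it is local in genus~$0$, where locality is a problem of linear algebra. The simple pole of the transformation then gives the central invariants.\\

We also borrow several other ideas. Carrying polynomiality along a Givental orbit is the method of \cite{BPS12}. Nonlocal Hamiltonian operators of the KdV hierarchy are studied in \cite{MN01}, the effect of reciprocal transformations on nonlocal terms in \cite{FP03}, and brackets with pseudodifferential values in \cite{DSK13}. The operators in our criterion are built from the Virasoro operators in the form of \cite{Giv01}, and the interplay between Virasoro symmetries and Poisson brackets is central to \cite{LWZ21}.

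\medskip

\subsection*{Notation and conventions}

\begin{itemize}
\item $V=\mbC^N$ has the basis $e_1,\ldots,e_N$, with dual basis $e^1,\ldots,e^N$, and $e:=\sum e_i$. The index~$\un$ means contraction with $e$.

\smallskip

\item The letters $A,B,J$ denote pairs $(\alpha,d)$ with $1\le\alpha\le N$ and $d\ge 0$. Repeated Greek indices and repeated indices $A,B,J$ are summed over. The indices $i,j$ are not.

\smallskip

\item For a series in $z$ or in $\d_x$, the subscripts $+$ and $-$ denote the parts with nonnegative and negative powers. Transposition is denoted by $T$.
\end{itemize}

\medskip

\section{DR hierarchy}\label{section:DR}

An \emph{F-CohFT} with unit $e$ is a family of maps $c_{g,n+1}\colon V^*\otimes V^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n+1},\mbC)$ that is $S_n$-equivariant and compatible with the forgetful maps and the separating gluing maps \cite{ABLR21}. We fix once and for all an \emph{invertible} matrix $G=\diag(G_1,\ldots,G_N)$. Let $c^G$ be the F-CohFT whose only nonzero values on basis vectors are $c^G_{g,n+1}(e^i\otimes e_i^{\otimes n})=G_i^g$.

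\medskip

The group of series $R(z)=\Id+\sum_{k\ge1}R_kz^k$, $R_k\in\End(V)$, acts on F-CohFTs by a sum over stable rooted trees \cite{ABLR23}. One places $R(-\psi)$ on the root leg, $R^{-1}(\psi)$ on the other legs, and $\frac{\Id-R^{-1}(\psi')R(-\psi'')}{\psi'+\psi''}$ on the edges, with $\psi'$ on the side of the root. The vertices are translated by $z(\Id-R^{-1}(z))e$. We denote the image of $c^G$ by $c^{R,G}$.

\medskip

As usual, $\cA_u:=\mbC[[u^*]][u^*_{\ge1}]$ and $\hcA_u:=\cA_u[[\eps]]$ are the algebras of differential polynomials, with $\deg u^\alpha_n=n$ and $\deg\eps=-1$.

\begin{definition}[\cite{Bur15,ABLR21}]
The \emph{DR hierarchy} consists of the commuting flows $\frac{\d u}{\d t^A}=X_A$, where
\begin{multline*}
X^\alpha_{\beta,d}:=\d_x\sum_{g,n}\frac{\eps^{2g}}{n!}\sum_{k_1+\ldots+k_n=2g}u^{\alpha_1}_{k_1}\cdots u^{\alpha_n}_{k_n}\times\\
\times\Coef_{a_1^{k_1}\cdots a_n^{k_n}}\int_{\oM_{g,n+2}}\lambda_g\psi_2^d\,\DR_g\Big(-\sum a_i,0,a_1,\ldots,a_n\Big)c_{g,n+2}(e^\alpha\otimes e_\beta\otimes\otimes_{i=1}^ne_{\alpha_i}).
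\end{multline*}
We denote by $\d_A$ the corresponding derivations of $\hcA_u$.
\end{definition}

The operator $S:=\sum_i\frac{\d}{\d u^i}$ satisfies $SX_{\beta,d}=X_{\beta,d-1}$, where $X_{\beta,-1}:=0$.

\begin{remark}\label{remark:CohFT}
Consider a semisimple CohFT with metric $\eta$, written in the basis of idempotents. By \cite{Tel12}, over the curves of compact type it coincides with $c^{R,G}$, where $G=\eta^{-1}$ and $R$ is its $R$-matrix, which satisfies $R(z)GR(-z)^T=G$. Because of the factor $\lambda_g$, the two DR hierarchies are equal. So our results apply to the DR hierarchy, and by \cite{BLS24} to the DZ hierarchy, of every semisimple CohFT.
\end{remark}

We will use the following notions.
\begin{itemize}
\item An \emph{operator of degree $1$} is a series $K=\sum_{k\ge0}\sum_{m\le k+1}\eps^kK_{k,m}\d_x^m$, where $K_{k,m}$ is an $N\times N$ matrix with entries of degree $k+1-m$ in $\cA_u$. Negative $m$ are allowed. We call $K$ \emph{local} if $K_-=0$. Its \emph{metric} is $\g:=K_{0,1}$, and $K^{[0]}:=K|_{\eps=0}$.

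\smallskip

\item For $X\in\hcA_u^N$, let $L(X)^\alpha_\beta:=\sum_n\frac{\d X^\alpha}{\d u^\beta_n}\d_x^n$. An operator $K$ of degree $1$ is \emph{invariant} if $K^\dagger=-K$ and
\begin{gather}\label{eq:invariance}
\d_AK=L(X_A)\circ K+K\circ L(X_A)^\dagger\quad\text{for all $A$}.
\end{gather}
A \emph{symmetry} is a vector $Y\in\hcA_u^N$ of degree $1$ such that $\d_AY=L(X_A)Y$ for all $A$.

\smallskip

\item A \emph{Hamiltonian structure} is a local Poisson operator $K$ of degree $1$ such that every $X_A$ equals $K\frac{\delta\overline h_A}{\delta u}$ for some local functional $\overline h_A$. Such an operator is invariant. The hierarchy is \emph{bihamiltonian} if it has two linearly independent compatible Hamiltonian structures. Invariance, locality and these two properties are preserved by Miura transformations.

\smallskip

\item A pair $(K,\tK)$ of compatible Poisson operators with $\det\g(0)\ne0$ is \emph{semisimple} if the roots $\rho_i$ of $\det(\widetilde\g-\rho\,\g)$ are distinct at the origin and form a system of coordinates, called \emph{canonical}. Both metrics are diagonal in these coordinates \cite{Fer01}. Restrict the two operators to constant functions $u$ and replace $\d_x$ by a variable $p$. The roots of $\det(\tK-\rho K)$ then have the form
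\begin{gather}\label{eq:central invariants}
\rho_i+3\,\g(d\rho_i,d\rho_i)\,c_i\,\eps^2p^2+\ldots,
\end{gather}
where the \emph{central invariant} $c_i$ depends only on $\rho_i$ \cite{DLZ06,DLZ08}. Two semisimple pairs with the same dispersionless limit are Miura equivalent if and only if their central invariants agree, and a bihamiltonian flow is determined by its dispersionless limit \cite{LZ05,DLZ06}.
\end{itemize}

\medskip

\section{Hamiltonian structures}\label{section:results}

Consider the operator
$$
\hy:=z^2\frac{d}{dz}+\frac32z
$$
on $V((z))$. It satisfies $\hy z^k=(k+\frac32)z^{k+1}$ and $[z^{-1},\hy]=1$.

\begin{definition}
For a diagonal matrix $f=\diag(f_1,\ldots,f_N)$ with $f_i\in\mbC[[y]]$, let
$$
\cO_f:=R(z)\circ f(\hy)\circ z^{-1}R(-z)^T.
$$
We denote by $\fh_R$ the vector space of those $f$ for which $\cO_f$ preserves $z^{-1}V[z^{-1}]\subset V((z))$.
\end{definition}

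\begin{theorem}\label{theorem:main}
Consider the DR hierarchy of $c^{R,G}$.
\begin{enumerate}
\item The map $K\mapsto\g|_{u=ye}$ is an isomorphism from the space of invariant operators onto the space of diagonal matrices over $\mbC[[y]]$. Let $K_f$ be the operator corresponding to $f$. Then $K_f$ is local if and only if $f\in\fh_R$.

\smallskip

\item The operators $K_f$, $f\in\fh_R$, are Poisson, and hence pairwise compatible. If moreover $\det f(0)\ne0$, then $K_f$ is a Hamiltonian structure.

\smallskip

\item We have $SK_f=K_{f'}$. The space $\fh_R$ is closed under $\frac{d}{dy}$, and $\dim\fh_R\le2N$.

\smallskip

\item Suppose that $f,\tf\in\fh_R$ and that the pair $(K_f,K_{\tf})$ is semisimple. Then along the line $u=ye$ its canonical coordinates and central invariants are
$$
\rho_i=\frac{\tf_i(y)}{f_i(y)},\qquad c_i=\frac{G_i}{24f_i(y)\rho_i'(y)}.
$$
\end{enumerate}
\end{theorem}

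The next two sections prepare the proof, which is given in Section~\ref{section:proof}. The three theorems below are deduced in Section~\ref{section:applications}.

\begin{theorem}\label{theorem:CohFT}
The DR hierarchy, or equivalently the DZ hierarchy, of a semisimple CohFT is bihamiltonian if and only if its $R$-matrix satisfies one of the following conditions.
\begin{itemize}
\item[(a)] There is a diagonal matrix $U$ such that $[R_{k+1},U]=\big(k+[R_1,U]\big)R_k$ for all $k\ge1$.

\smallskip

\item[(b)] There are $a\in\mbC$ and a diagonal matrix $C\ne0$, nonscalar if $a=0$, such that
$$
\sqrt{1-az}\;R(z)\,C\,R\Big(\frac{z}{1-az}\Big)^{-1}
$$
is a polynomial in $z$ of degree at most $1$.
\end{itemize}
In every rank there are CohFTs that satisfy (b) with an invertible $C$ and do not satisfy (a).
\end{theorem}

Every homogeneous CohFT satisfies (a), with $U$ the operator of multiplication by the Euler field \cite{Tel12}. This is the case treated in \cite{LWZ21,BR24}.

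\medskip

Now let $N=1$, $G=1$ and $R(z)=\exp\big(\sum_{k\ge1}r_kz^k\big)$. The \emph{Camassa--Holm hierarchy} consists of flows that are Hamiltonian with respect to both operators of the pair
\begin{gather}\label{eq:CH}
\d_x-\eps^2\d_x^3,\qquad m\d_x+\tfrac12m_x.
\end{gather}

\begin{conjecture}[\cite{BXY26}]\label{conjecture:BXY}
The series $R$ for which the DR hierarchy is bihamiltonian form a two-parameter family. For a one-parameter subfamily, the DR hierarchy is Miura equivalent to the Camassa--Holm hierarchy, up to the normalization of $\eps$.
\end{conjecture}

\begin{theorem}\label{theorem:rank one}
Conjecture~\ref{conjecture:BXY} is true. More precisely:
\begin{enumerate}
\item The DR hierarchy is bihamiltonian if and only if, for some $a,b\in\mbC$,
\begin{gather}\label{eq:R-matrix}
\sum_{k\ge1}\frac{r_k}{(k-1)!}\tau^k=\frac12-\frac{1}{e^{-a\tau/2}+e^{-b\tau/2}}.
\end{gather}
Thus $r_1=-\frac{a+b}{8}$ and $r_2=-\frac{ab}{16}$ are arbitrary and determine all the other $r_k$. The space $\fh_R$ is the kernel of $(\frac{d}{dy}-a)(\frac{d}{dy}-b)$.

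\smallskip

\item If $a=2b\ne0$, then, after a rescaling of $\eps$, a Miura transformation $m=e^{-bu}+O(\eps)$ takes two Hamiltonian structures of the DR hierarchy to the pair~\eqref{eq:CH}. It identifies each Camassa--Holm flow with a (possibly infinite) linear combination of the DR flows.
\end{enumerate}
\end{theorem}

The second part has an analog in every rank.

\begin{theorem}\label{theorem:realization}
Consider a semisimple pair of compatible Poisson operators of hydrodynamic type, near a point where the canonical coordinates are nonzero. Suppose that its first metric satisfies $\mathrm{Lie}_E\,\g=a\,\g$, where $E=\sum\rho_i\frac{\d}{\d\rho_i}$ and $a\in\mbC$. Then for any $\gamma_1,\ldots,\gamma_N\in\mbC^*$ there exist $R$ and $G$ such that the DR hierarchy of $c^{R,G}$ has a bihamiltonian structure with this dispersionless limit, in the canonical coordinates, and with central invariants $c_i=\gamma_i\rho_i^{-a-1}$.
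\end{theorem}

\begin{remark}{\ }
\begin{itemize}
\item For a semisimple Dubrovin--Frobenius manifold of charge $\delta$ we have $a=\delta-2$, so that $c_i=\gamma_i\rho_i^{1-\delta}$. For $N=1$ and $\delta=0$ these are the Camassa--Holm invariants. For the manifold of the nonlinear Schr\"odinger hierarchy, where $\delta=-1$, one obtains the invariants of the two-component Camassa--Holm hierarchy of \cite{LZ05}.

\smallskip

\item We do not treat the case where some $G_i$ vanishes. Nor do we treat the separate conjecture of \cite{BXY26} on the Degasperis--Procesi hierarchy.
\end{itemize}
\end{remark}

\medskip

\section{The purely singular transformation}\label{section:singular}

For a differential polynomial or an operator $P$, denote by $P|$ the result of the substitution $u=sxe$, where $s$ is a parameter. We put $\deg s=\deg\d_x=1$ and $\deg x=-1$. An operator $P$ of degree $d$ in $x,s,\eps,\d_x$ then satisfies
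\begin{gather}\label{eq:Euler}
s\d_sP-[x\d_x,P]-\eps\d_\eps P=d\cdot P.
\end{gather}
Define
$$
\varphi(p):=\sum_{g\ge1}\eps^{2g}I_g\,p^{2g+1},\qquad (I_g)^\alpha_\beta:=\int_{\oM_{g,2}}\lambda_g\DR_g(-1,1)\,c_{g,2}(e^\alpha\otimes e_\beta).
$$
In particular, $I_1=\frac{G}{24}$.

\begin{lemma}\label{lemma:linearization}
We have $X_{\un,1}|=s^2xe$ and $L(X_{\un,1})|=\d_x\circ sx+\eps\d_\eps\varphi(\d_x)$.
\end{lemma}
\begin{proof}
By the dilaton equation, the integral in the definition of $X^\alpha_{\un,1}$ equals
$$
(2g-1+n)\int_{\oM_{g,n+1}}\lambda_g\DR_g\Big(-\sum a_i,a_1,\ldots,a_n\Big)c_{g,n+1}(e^\alpha\otimes\otimes_{i=1}^ne_{\alpha_i}).
$$
Only the terms in which all the inputs, except at most one, are equal to $e$ and have $k_i\le1$ can contribute. In genus $0$ this forces $n=2$, and we obtain $s^2xe$ and $\d_x\circ sx$.

Let $g\ge1$ and $n\ge2$. Over the curves of compact type, the pushforward of the DR cycle that forgets the last point is divisible by $a_n^2$ \cite[Lemma~5.1]{BDGR18}. Hence an input $e$ with $k_i\le1$ gives zero. The terms with $n=1$ give $2g\,\eps^{2g}I_gu_{2g+1}$.
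\end{proof}

Define a matrix differential operator $\Phi=\Id+O(\eps^2)$, with coefficients independent of $x$, by
$$
\eps\d_\eps\Phi=\frac1s\big(\eps\d_\eps\varphi(\d_x)\big)\circ\Phi.
$$
It has degree $0$, and $\Phi-\Id$ contains only negative powers of $s$:
\begin{gather}\label{eq:simple pole}
\Phi=\Id+\frac{\varphi(\d_x)}{s}+O\Big(\frac{\eps^4}{s^2}\Big).
\end{gather}
For $N=1$ we have $\Phi=\exp(\varphi(\d_x)/s)$. By~\eqref{eq:Euler} and Lemma~\ref{lemma:linearization}, for an operator of degree~$0$ with coefficients independent of $x$, the equation defining $\Phi$ is equivalent to
\begin{gather}\label{eq:intertwining}
s^2\d_s\Phi=L(X_{\un,1})|\circ\Phi-\Phi\circ\d_x\circ sx.
\end{gather}

\begin{remark}
For a CohFT, consider the purely singular transformation of \cite{BR24} from the principal hierarchy to the DR hierarchy. Its linearization along the functions $sxe$ satisfies~\eqref{eq:intertwining}, so it is equal to $\Phi$. We need only this part of the transformation, and we have constructed it directly in order to cover F-CohFTs as well.
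\end{remark}

\begin{proposition}\label{proposition:transport}
For an invariant operator $K$ and a symmetry $Y$, we have
$$
K|=\Phi\circ K^{[0]}|\circ\Phi^\dagger,\qquad Y|=\Phi\big(Y^{[0]}|\big).
$$
\end{proposition}
\begin{proof}
Since $X_{\un,1}|=s^2xe$, we have $(\d_{\un,1}P)|=s^2\d_s(P|)$. By~\eqref{eq:invariance} and~\eqref{eq:intertwining}, the operator $Q:=\Phi^{-1}\circ K|\circ(\Phi^\dagger)^{-1}$ satisfies
$$
s\d_sQ=\d_x\circ x\circ Q-Q\circ x\d_x=Q+[x\d_x,Q].
$$
It has degree $1$, so~\eqref{eq:Euler} gives $\eps\d_\eps Q=0$. Therefore $Q=K^{[0]}|$. In the same way, the vector $Q:=\Phi^{-1}(Y|)$ has degree $1$ and satisfies $s\d_sQ=Q+x\d_xQ$, so it does not depend on $\eps$.
\end{proof}

\begin{corollary}\label{corollary:singular}
Let $K$ be an invariant operator.
\begin{enumerate}
\item If $K^{[0]}$ is local, then $K$ is local.

\smallskip

\item Every symmetry is a (possibly infinite) linear combination of the $X_A$.

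\smallskip

\item Suppose that $\g|_{u=ye}=f(y)$ is diagonal. Then on the constant function $u=ye$ we have $K=f\d_x+O(\eps^2)$ and
$$
K^{ii}=f_i\d_x+\frac{G_i}{8}f_i'\,\eps^2\d_x^3+O(\eps^4).
$$
If $N=1$, then on this function $K=f\big(y+\varphi'(\d_x)\big)\d_x$.
\end{enumerate}
\end{corollary}
\begin{proof}
A direct computation in genus $0$ gives
\begin{gather}\label{eq:flows on the line}
X^{[0]}_{\beta,d}\big|=s\frac{(sx)^d}{d!}e_\beta.
\end{gather}
Hence the solution of the hierarchy with $u|_{t^*=0}=xe$ satisfies $u^\alpha_n|_{x=\eps=0}=\delta_{n,1}+t^\alpha_n+O(t^2)$. So a differential polynomial that vanishes on this solution is zero.

\medskip

{\it 1}. The operator $\Phi$ is differential, so Proposition~\ref{proposition:transport} gives $K_-|=0$. Thus, on the above solution, $K_-$ vanishes at $t^*=0$. By~\eqref{eq:invariance}, it satisfies the linear equations $\d_AK_-=\big(L(X_A)\circ K_-+K_-\circ L(X_A)^\dagger\big)_-$. Therefore it vanishes for all $t^*$, and $K_-=0$.

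\medskip

{\it 2}. Infinite combinations are well defined because, for dimension reasons, each monomial in $\Coef_{\eps^{2g}}X_{\beta,d}$ has at least $d+1-g$ factors. By~\eqref{eq:flows on the line}, we can subtract such a combination from a symmetry $Y$ so that $Y^{[0]}|=0$. Then $Y|=0$, and $Y=0$ as in Part 1.

\medskip

{\it 3}. Put $y=sx$, so that $[\d_x,y]=s$. The coefficients of $K$ are differential polynomials. Hence $K|$, written in terms of $y$, has no pole at $s=0$, and its value there is the restriction of $K$ to the constant function. We have $K^{[0]}|=f(y)\d_x+O(s)$. By~\eqref{eq:simple pole}, the operator $K|$ is even in~$\eps$, and
$$
\Coef_{\eps^2}K^{ii}|=\frac{G_i}{24s}\big[\d_x^3,K^{[0],ii}|\big]=\frac{G_i}{8}f_i'(y)\d_x^3+O(s).
$$
If $N=1$, then $\Phi^\dagger=\Phi^{-1}$, since $\varphi$ is odd. Conjugation by $\Phi$ fixes $s$ and $\d_x$ and sends $y$ to $y+\varphi'(\d_x)$. It remains to set $s=0$.
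\end{proof}

\medskip

\section{Dubrovin--Zhang hierarchy and the Givental action}\label{section:DZ}

\subsection{The hierarchy}

Let $r:=\log R$, and consider the F-CohFTs $c^{\exp(\theta r),G}$ depending on a parameter $\theta$. Their potentials are
$$
F^{\alpha,d}:=\sum_{g,n}\frac{\eps^{2g}}{n!}\sum_{d_1,\ldots,d_n\ge0}\prod_{i=1}^nt^{\alpha_i}_{d_i}\int_{\oM_{g,n+1}}c_{g,n+1}(e^\alpha\otimes\otimes_{i=1}^ne_{\alpha_i})\,\psi_1^d\prod_{i=1}^n\psi_{i+1}^{d_i}\in\mbC[\theta][[t^*_*,\eps]].
$$
Put
$$
F:=\sum_{d\ge0}F^{\alpha,d}e_\alpha(-z)^{-d-1},\qquad q:=\sum_{d\ge0}t^\alpha_de_\alpha z^d-ez,\qquad\Omega_B:=\frac{\d F}{\d t^B}.
$$
The components of $\Omega_B$ are $\Omega_B^A=\frac{\d F^A}{\d t^B}$. For a $V$-valued series $h$, let $h_+^{\alpha,d}$ be the coefficient of $e_\alpha z^d$, $d\ge0$. Differentiating the sum over trees gives
\begin{gather}\label{eq:infinitesimal action}
\cD F=(rF)_-,\qquad\text{where}\quad\cD:=\frac{\d}{\d\theta}+\big(r(q+F)\big)_+^J\frac{\d}{\d t^J}.
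\end{gather}
Here $(rF)_-$ comes from the root leg, $rq$ from the other legs and the translation, and $(rF)_+$ from the edges. Writing $\d_B=\frac{\d}{\d t^B}$, we deduce that
\begin{gather}\label{eq:Riccati}
[\cD,\d_B]=-\zeta_B^J\d_J,\qquad\cD\Omega_B=(r\Omega_B)_--\zeta_B^J\Omega_J,\qquad\text{where}\quad\zeta_{\beta,d}:=\big(r(e_\beta z^d+\Omega_{\beta,d})\big)_+.
\end{gather}

\medskip

Let $w^\alpha:=\Omega^{\alpha,0}_{\un,0}$ and $w^\alpha_n:=\d_{\un,0}^nw^\alpha$. By the string equation, $w^\alpha_n=\delta_{n,1}+t^\alpha_n+O(t^2)+O(\eps^2)$. So every element of $\mbC[\theta][[t^*_*,\eps]]$ is uniquely a power series in $w^\alpha_n-\delta_{n,1}$ and $\eps$. We give $w^\alpha_n$ the \emph{weight} $1$ and $\eps$ the weight $\frac12$.

\medskip

The polynomiality in the next lemma is known \cite{BS24,BLS24}. We include a proof because we need the estimate.

\begin{lemma}\label{lemma:weights}
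The coefficient of $\theta^k$ in $\Omega^{\alpha,m}_{\beta,d}$, written in the variables $w^*_*$, is a differential polynomial of degree $0$ whose monomials have weight at least $m+d+1+k$. The coefficient of $\theta^k$ in $\cD w^\alpha_n$ is a differential polynomial of degree $n$ whose monomials have weight at least $k+2$.
\end{lemma}
\begin{proof}
Let $\theta=0$. By the Witten--Kontsevich theorem \cite{Kon92}, $\Omega^{i,m}_{i,d}$ is a two-point function of the KdV hierarchy in $w^i$, with $\eps^2$ replaced by $G_i\eps^2$. It has weight $m+d+1$. The remaining components vanish.

By~\eqref{eq:Riccati}, $\cD w^\alpha$ is a component of $(r\Omega_{\un,0})_--\zeta^J_{\un,0}\Omega_J$, and
$$
\cD w^\alpha_{n+1}=\d_x\cD w^\alpha_n-\zeta^J_{\un,0}\,\d_x^{n+1}\Omega^{\alpha,0}_J.
$$
So the first assertion up to order $\theta^k$ implies the second one up to the same order. The derivative of $\Omega_B$ at fixed $w^*_*$ is
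$$
\frac{\d\Omega_B}{\d\theta}\Big|_w=(r\Omega_B)_--\zeta^J_B\Omega_J-\sum_{n\ge0}(\cD w^\alpha_n)\frac{\d\Omega_B}{\d w^\alpha_n}.
$$
Since $r=O(z)$, the weight bound for each term on the right exceeds the one for $\Omega_B$ by at least~$1$, and only finitely many terms contribute to each weight. This gives the first assertion at order~$\theta^{k+1}$.
\end{proof}

Thus we may set $\theta=1$, and~\eqref{eq:Riccati} can be read as identities between differential polynomials. The \emph{DZ hierarchy} is the system $\frac{\d w^\alpha}{\d t^B}=\d_x\Omega^{\alpha,0}_B$. For $\theta=0$ it consists of $N$ uncoupled KdV hierarchies. For $\theta=1$ it is related to the DR hierarchy of $c^{R,G}$ by a Miura transformation $w=u+O(\eps)$. This is the DR/DZ equivalence for F-CohFTs \cite{BS24,BLS24,BSS25}. We keep the notation $X_B$ for the flows written in the variables $w$.

\subsection{Adjoining the potentials}

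From now on, we regard $x$ and $F^{\alpha,d}$ as new independent variables of degree $-1$ and of weights $0$ and $d+1$, respectively. Let $\cB$ be the completion of $\mbC[\eps,x,w^*_*,F^{*,*}]$ with respect to the weight. Extend the flows to $\cB$ by $\d_Bx:=0$ and $\d_BF^A:=\Omega^A_B$. The total derivative is $\d:=\frac{\d}{\d x}+\d_{\un,0}$; it coincides with $\d_x$ on differential polynomials.

For $h\in V((z))$, define a derivation $E_h$, depending linearly and continuously on $h$, by
$$
E_{e_\alpha z^d}:=-\d_{\alpha,d},\qquad E_{e_\alpha(-z)^{-d-1}}:=\frac{\d}{\d F^{\alpha,d}},\qquad d\ge0.
$$
These derivations commute with each other and with $\d$. A superscript will indicate the value of~$\theta$.

\begin{proposition}\label{proposition:Theta}
There is a continuous degree-preserving automorphism $\Theta$ of $\cB$ that fixes $x$ and~$\eps$ and satisfies
$$
\Theta\circ\d^{(1)}=\d^{(0)}\circ\Theta,\qquad\Theta\circ E^{(1)}_{Rh}=E^{(0)}_h\circ\Theta.
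$$
\end{proposition}
\begin{proof}
Extend $\cD=\frac{\d}{\d\theta}+\sum_n(\cD w^\alpha_n)\frac{\d}{\d w^\alpha_n}$ to the weight completion of $\cB[\theta]$ by $\cD x:=0$ and $\cD F:=(rF)_-$. The first identity in~\eqref{eq:Riccati} remains true: applied to $F$, it is the second one. Let
$$
\fd:=\cD-\big(r(xe+F)\big)^J_+\d_J.
$$
Then $[\fd,\d_{\beta,d}]=-(re_\beta z^d)_+^J\d_J$. For $h\in z^{-1}V[z^{-1}]$ we have $[\cD,E_h]=-E_{(rh)_-}$ and $[\fd-\cD,E_h]=-E_{(rh)_+}$. Therefore
$$
[\fd,E_h]=-E_{rh}\quad\text{for all $h\in V((z))$},\qquad\text{and also}\quad\Big[\fd,\frac{\d}{\d x}\Big]=-E_{re}.
$$
It follows that $\fd$ commutes with $\d=\frac{\d}{\d x}-E_e$ and with $E_{\exp(\theta r)h}$.

By Lemma~\ref{lemma:weights}, the derivation $\fd-\frac{\d}{\d\theta}$ preserves the degree, raises the weight, and is polynomial in $\theta$ in each weight. Hence $P\mapsto(e^{\fd}P)|_{\theta=0}$ is a well-defined algebra homomorphism. It sends $\theta$ to $1$. Its restriction $\Theta$ to $\cB$ therefore has the required intertwining properties. It is invertible because $\Theta-\Id$ raises the weight.
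\end{proof}

\subsection{Brackets}\label{subsection:brackets}

By a \emph{bracket} we mean a continuous bilinear map $\langle\cdot,\cdot\rangle$ from $\cB\times\cB$ to the weight completion of the algebra of pseudodifferential operators over $\cB$, such that $\langle x,\cdot\rangle=\langle\eps,\cdot\rangle=0$ and
$$
\langle P_1P_2,Q\rangle=P_1\langle P_2,Q\rangle+P_2\langle P_1,Q\rangle,\qquad\langle\d P,Q\rangle=\d\circ\langle P,Q\rangle,\qquad\langle Q,P\rangle=-\langle P,Q\rangle^\dagger.
$$
Since $\d F^A$ is a differential polynomial and $\d$ is invertible as an operator, a bracket is determined by the skew-adjoint matrix $K^{\alpha\beta}=\langle w^\alpha,w^\beta\rangle$. Conversely, any such matrix defines the bracket $\langle P,Q\rangle=L(P)\circ K\circ L(Q)^\dagger$, where the linearization is extended to $\cB$ by $L(x):=0$ and $L(F^A):=\d^{-1}\circ L(\d F^A)$.

\medskip

The expression $E_h\langle P,Q\rangle-\langle E_hP,Q\rangle-\langle P,E_hQ\rangle$ is again a bracket, so it vanishes as soon as it vanishes on the $w^\alpha$. For $h\in z^{-1}V[z^{-1}]$ this means that $K$ does not depend on $F$. For $h\in V[[z]]$ it is equation~\eqref{eq:invariance}, which for $h=e$ says that $K$ does not depend on $x$.

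So the invariant operators are exactly the brackets of degree $1$ preserved by all the $E_h$. By Proposition~\ref{proposition:Theta}, the formula
\begin{gather}\label{eq:transport of brackets}
\langle P,Q\rangle^{(1)}:=\Theta^{-1}\langle\Theta P,\Theta Q\rangle^{(0)}
\end{gather}
then gives \emph{a linear bijection between the invariant operators for $\theta=0$ and for $\theta=1$}.

\medskip

\section{Proof of Theorem~\ref{theorem:main}}\label{section:proof}

We begin with the case $\theta=0$. Let $\cR_i:=w^i+\frac12w^i_x\d^{-1}+\frac{G_i}{8}\eps^2\d^2$ be the Lenard recursion operator of the $i$-th KdV hierarchy.

\begin{lemma}\label{lemma:KdV}
For $\theta=0$, every invariant operator has the form $\diag\big(f_i(\cR_i)\circ\d\big)$ for unique $f_i\in\mbC[[y]]$, and all these operators are invariant.
\end{lemma}
\begin{proof}
The operators $\d$ and $\cR_i\circ\d$ are the two Hamiltonian structures of the KdV hierarchy. Hence all the operators $\cR_i^n\circ\d$ are skew-adjoint and invariant. The series $f_i(\cR_i)$ converges because $\cR_i$ has weight $1$.

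Conversely, let $K$ be invariant. For $j\ne i$, equation~\eqref{eq:invariance} with $A=(i,0)$ gives $\d_{i,0}K^{ij}=\d\circ K^{ij}$ and $\d_{i,0}K^{jj}=0$. Comparing the orders in $\d$ at each power of $\eps$, we get $K^{ij}=0$. The second equation shows that $K^{jj}$ involves only the variables $w^j_*$. So we may assume that $N=1$.

The operator $K|_{w_*=0}$ is skew-adjoint of degree $1$, so it equals $f(\frac G8\eps^2\d^2)\d$ for a unique $f$. Subtracting $f(\cR)\circ\d$, we may assume that $K|_{w_*=0}=0$. If $K\ne0$, consider its part of the lowest degree $n\ge1$ in the variables $w_*$. This part is invariant under the linear flow $w_t=w_{xxx}$. Encode it by its symbol, replacing $w_{k_1}\cdots w_{k_n}\d^m$ with the symmetrization of $p_1^{k_1}\cdots p_n^{k_n}$ multiplied by $p^m$. Invariance says that the product of the symbol with the nonzero polynomial
$$
p_1^3+\ldots+p_n^3+p^3-(p_1+\ldots+p_n+p)^3
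$$
vanishes. So the symbol is zero, which is a contradiction.
\end{proof}

Denote by $\langle\cdot,\cdot\rangle_f^{(0)}$ the bracket given by Lemma~\ref{lemma:KdV}, and by $K_f$ the invariant operator for $\theta=1$ obtained from it by~\eqref{eq:transport of brackets}. We will see that this agrees with the notation of the theorem.

\medskip

For a tensor $\Pi=\sum h(z_1)\otimes h'(z_2)$, put $T_\Pi(P,Q):=\sum E_h(P)\,\d^{-1}\circ E_{h'}(Q)$. This converges if the total degree of $\Pi$ in $z_1,z_2$ is bounded below. Define
$$
\Pi_f:=\sum_{i=1}^N\big(f_i(\hy_1)\Delta\big)\,e_i\otimes e_i,\qquad\Delta:=\sum_{k\in\mbZ}(-z_1)^kz_2^{-k-2},
$$
where $\hy_1$ acts in the variable $z_1$.

\begin{lemma}\label{lemma:tail}
For $\theta=0$ and all $P,Q\in\cB$, we have $\big(\langle P,Q\rangle^{(0)}_f\big)_-=T_{\Pi_f}(P,Q)$ modulo $\eps$.
\end{lemma}
\begin{proof}
Both sides satisfy the Leibniz rules, vanish on $x$, and behave in the same way under $\d$ modulo differential operators. So it is enough to take for $P$ and $Q$ the variables $F^A$. We may also assume that $N=1$ and $f=y^n$. We set $\eps=0$ and write $F_m$ and $\Omega_{m,d}$ for $F^{1,m}$ and $\Omega^{1,m}_{1,d}$. Then
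$$
\Omega_{m,d}=\frac{w^{m+d+1}}{m!\,d!\,(m+d+1)},\qquad L(F_m)=\d^{-1}\circ\frac{w^m}{m!},
$$
and we put $\Omega_{m,d}:=0$ if one of the indices is negative. We will use the identity $\d^{-1}\circ P_x\d^{-1}=P\d^{-1}-\d^{-1}\circ P$.

For $n=0$ we compute
$$
\langle F_m,F_d\rangle=-\d^{-1}\circ\frac{w^m}{m!}\d\circ\frac{w^d}{d!}\d^{-1}=-\Omega_{m,d-1}\d^{-1}-\d^{-1}\circ\Omega_{d,m-1}-\delta_{m,0}\delta_{d,0}\d^{-1}.
$$
This is equal to $T_\Delta(F_m,F_d)$, because
$$
\Delta=\sum_{k\ge0}\big(z_1^k(-z_2)^{-k-2}+(-z_1)^{-k-2}z_2^k\big)-z_1^{-1}z_2^{-1}.
$$

The step from $n$ to $n+1$ follows from the two parallel identities
\begin{align*}
L(F_m)\circ\cR&=\big(m+\tfrac12\big)L(F_{m+1})+\tfrac12\Omega_{m,0}L(F_0),\\
E_{\hy h}(F_m)&=\big(m+\tfrac12\big)E_h(F_{m+1})+\tfrac12\Omega_{m,0}E_h(F_0).
\end{align*}
The first one is immediate. The second one, for $h=(-z)^{-k-1}$ with $k\ge0$, follows from $\hy h=(k-\frac12)(-z)^{-k}$. For $h=z^k$ with $k\ge0$, it reads
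$$
\big(k+\tfrac32\big)\Omega_{m,k+1}=\big(m+\tfrac12\big)\Omega_{m+1,k}+\tfrac12\Omega_{m,0}\Omega_{0,k},
$$
and this reduces to $(k+\frac32)(m+1)=(m+\frac12)(k+1)+\frac12(m+k+2)$.
\end{proof}

Now let $\theta=1$. Lemma~\ref{lemma:tail} and Proposition~\ref{proposition:Theta} give
\begin{gather}\label{eq:tail}
\big(\langle P,Q\rangle^{(1)}_f\big)_-=T_{\Pi^R_f}(P,Q)\pmod\eps,\qquad\text{where}\quad\Pi^R_f:=\big(R(z_1)\otimes R(z_2)\big)\Pi_f.
\end{gather}
We prove the four parts of the theorem in turn.

\medskip

{\it Part 1}. Take $P=F^{\alpha,0}$ and $Q=F^{\beta,0}$ in~\eqref{eq:tail}. The coefficient of $\d^{-1}$ on the left is $-\g^{\alpha\beta}$. At $\eps=0$ and $w=ye$ we have $\Omega^{\alpha,0}_{\beta,d}=\delta^\alpha_\beta\frac{y^{d+1}}{(d+1)!}$, which means that $E_h(F^{\alpha,0})=-\Res_ze^{y/z}h^\alpha(z)$. Hence
$$
\g|_{w=ye}=-\Res_{z_1}\Res_{z_2}e^{y/z_1+y/z_2}\,\Pi^R_f.
$$
From $(z_1^{-1}+z_2^{-1})\Delta=0$ and $[z^{-1},\hy]=1$ we get $(z_1^{-1}+z_2^{-1})\Pi^R_f=\Pi^R_{f'}$. The part of $\Pi_f^R$ of total degree $-2$ is $f(0)\Delta$, whose double residue is $-f(0)$. Therefore $\g|_{w=ye}=f(y)$. Together with Lemma~\ref{lemma:KdV} and the bijection~\eqref{eq:transport of brackets}, this proves the first assertion.

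Next take $P=w^\alpha$ and $Q=w^\beta$. We obtain
$$
\big(K_f^{[0]}\big)_-=W^{AB}X_A^{[0]}\,\d^{-1}\circ\big(X^{[0]}_B\big)^T,
$$
where the $W^{AB}$ are the coefficients of the part of $\Pi^R_f$ with nonnegative powers of both $z_1$ and $z_2$. By Lemma~\ref{lemma:weights}, the term of the lowest weight in $X^{[0]}_{i,d}$ is $\frac{(w^i)^d}{d!}w^i_xe_i$, and these terms are linearly independent. A finite sum $\sum P_k\d^{-1}\circ Q_k$ vanishes only if $\sum P_k\otimes Q_k=0$, by the usual Wronskian argument. Looking at the lowest weight, we see that $K^{[0]}_f$ is local if and only if $W=0$. By Corollary~\ref{corollary:singular}, the same is true for $K_f$.

Finally, $\Res_{z_2}\Delta\,h(z_2)=-z_1^{-1}h(-z_1)$ for any Laurent series $h$. So if we contract the second factor of $\Pi^R_f$ with $h(-z_2)$, where $h\in z^{-1}V[z^{-1}]$, and take the residue in $z_2$, the result is $-(\cO_fh)(z_1)$. Thus $W=0$ if and only if $f\in\fh_R$.

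\medskip

{\it Part 2}. Let $K=K_f$ be local. The functionals $\int\Omega^A_{\un,0}dx$ are conserved by all the flows. Denote their variational derivatives by $\xi^A$. Since $K$ is invariant, $K\xi^A$ is a symmetry. By Corollary~\ref{corollary:singular} it is a linear combination of the flows, so it preserves $K$.

The Jacobi identity says that the Lie derivative of $K$ along $K\xi$ vanishes for every variational derivative $\xi$. In this Lie derivative the two terms containing $L(\xi)$ cancel, because $L(\xi)^\dagger=L(\xi)$ and $K^\dagger=-K$. So each of its coefficients is obtained by applying to $\xi$ a linear differential operator that depends only on $K$. We have just seen that these operators annihilate all the $\xi^A$.

Suppose that one of them is nonzero. Take its lowest order in $\eps$, and then its lowest weight. The resulting operator annihilates the leading terms $\frac{(w^i)^d}{d!}e^i$ of all the $\xi^{i,d}$. This is impossible, because a nonzero scalar differential operator has a finite-dimensional kernel. Hence $K$ is Poisson.

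Comparing the lowest weights at $\eps=0$, we also find that $K\xi^{i,d+1}-f_i(0)X_{i,d}$ is a linear combination of the $X_{j,m}$ with $m>d$. If $\det f(0)\ne0$, this triangular system can be solved for the $X_{i,d}$, and all the flows are Hamiltonian.

\medskip

{\it Part 3}. Since $SX_{\beta,d}=X_{\beta,d-1}$, the operator $SK_f$ is invariant. Its metric on the line $u=ye$ is $f'$, so $SK_f=K_{f'}$. In particular, $\fh_R$ is closed under differentiation.

Suppose that $f=Cy^n+O(y^{n+1})$ with $C\ne0$ and $n\ge2$. For $v\in V$ we have
$$
\cO_f(z^{-1}v)=\prod_{k=0}^{n-1}\big(k-\tfrac12\big)\,z^{n-2}Cv+O(z^{n-1}),
$$
so $f\notin\fh_R$. Thus an element of $\fh_R$ is determined by $f(0)$ and $f'(0)$.

\medskip

{\it Part 4}. On the line $u=ye$ both metrics are diagonal, so $\rho_i=\tf_i/f_i$. The covector $d\rho_i$ is an eigencovector of the pair of metrics, so on this line it equals $\rho_i'(y)du^i$. Hence $\g(d\rho_i,d\rho_i)=f_i(\rho_i')^2$. By Part~3 of Corollary~\ref{corollary:singular}, the roots of $\det(K_{\tf}-\rho K_f)$ are $\rho_i+\frac{G_i}{8}\rho_i'\eps^2p^2+O(\eps^4)$. Comparison with~\eqref{eq:central invariants} completes the proof of the theorem.\qed

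\medskip

\section{Proofs of Theorems~\ref{theorem:CohFT}, \ref{theorem:rank one} and~\ref{theorem:realization}}\label{section:applications}

\subsection{Exponential solutions}

For $a\in\mbC$ and a diagonal matrix $C$, put
$$
\iota_az:=-\frac{z}{1-az},\qquad D_{a,C}(z):=\sqrt{1-az}\;R(z)\,C\,R(\iota_az)^T.
$$

\begin{lemma}\label{lemma:exponential}
We have $Ce^{ay}\in\fh_R$ if and only if $D_{a,C}$ is a polynomial of degree at most $1$.
\end{lemma}
\begin{proof}
We have $e^{a\hy}h(z)=(1-az)^{-3/2}h\big(\frac{z}{1-az}\big)$. Hence, for any $V$-valued polynomial $P$,
\begin{gather}\label{eq:exponential}
\cO_{Ce^{ay}}\big(z^{-1}P(z^{-1})\big)=z^{-2}D_{a,C}(z)\,P(z^{-1}-a),
\end{gather}
and the claim follows.
\end{proof}

\begin{proposition}\label{proposition:existence}
Let $a\ne b$, and let $C,\tC$ be invertible diagonal matrices with pairwise distinct ratios $\tC_i/C_i$. For any matrix $\Gamma$ with zero diagonal, there is a unique $R$ such that the off-diagonal part of $R_1$ is $\Gamma$ and $Ce^{ay},\tC e^{by}\in\fh_R$.
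\end{proposition}
\begin{proof}
For any $R$, the series $D=D_{a,C}$ satisfies $D(\iota_az)^T=(1-az)^{-1}D(z)$. So does its linear part $C+z(R_1C-CR_1^T-\frac a2C)$. Therefore, if $Zz^k$ is the first nonzero term of $D$ with $k\ge2$, then $Z^T=(-1)^kZ$.

Start with $R=\Id+\Gamma z$. Let $k\ge2$, and suppose that $D_{a,C}$ and $D_{b,\tC}$ have no terms of degrees $2,\ldots,k-1$. Multiply $R$ on the right by $\exp(Yz^{k-1})(\Id+Mz^k)$. Here $Y$ is diagonal, and for odd $k$ we require that $Y=0$ and that $M$ has zero diagonal. This does not change the off-diagonal part of $R_1$, and it adds
$$
\big(MC+(-1)^kCM^T-(k-1)aYC\big)z^k+O(z^{k+1})
$$
to $D_{a,C}$, and similarly for $D_{b,\tC}$.

We want both terms of degree $k$ to vanish. For each $i<j$ this gives two linear equations for $M^i_j$ and $M^j_i$, with determinant $\pm(C_i\tC_j-C_j\tC_i)\ne0$. For odd $k$ there are no diagonal equations. For even $k$ and each $i$ there are two equations for $M^i_i$ and $Y^i_i$, which are independent because $a\ne b$. So there is a unique choice of $M$ and $Y$, and existence follows by induction on $k$.

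Every series $\Id+O(z)$ with diagonal linear term is an ordered product, over $k\ge2$, of factors of the above form. Given two solutions $R$ and $\widetilde R$, the same computation, applied to the first nontrivial factor of $R^{-1}\widetilde R$, proves uniqueness.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:CohFT}}

By Remark~\ref{remark:CohFT}, we have
$$
\cO_{Gf}=R\circ f(\hy)z^{-1}\circ R^{-1}G.
$$
The space $\mathfrak g:=G^{-1}\fh_R$ therefore contains $\Id$. Any $f\in\mathfrak g$ becomes invertible at $y=0$ after adding a suitable multiple of $\Id$. So, by Theorem~\ref{theorem:main}, the hierarchy is bihamiltonian if and only if $\dim\mathfrak g\ge2$.

Suppose that $\dim\mathfrak g\ge2$, and consider the operator $\frac{d}{dy}$ on this finite-dimensional space. If it has an eigenvector that is not proportional to $\Id$, then this eigenvector is $Ce^{ay}$, with $a$ and $C$ as in~(b). Otherwise it is a single nilpotent Jordan block, and $\mathfrak g$ contains an element $y+U$. Conversely, an element of either kind gives $\dim\mathfrak g\ge2$.

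By Lemma~\ref{lemma:exponential}, the condition $Ce^{ay}\in\mathfrak g$ is~(b). Since $\hy z^{-1}=z\frac{d}{dz}+\frac12$, the condition $y+U\in\mathfrak g$ says that $\big(z^{-1}RU-z\frac{dR}{dz}\big)R^{-1}$ has no positive powers of $z$, that is, it equals $z^{-1}U+[R_1,U]$. This is~(a).

\medskip

For the last assertion, apply Proposition~\ref{proposition:existence} with $a\ne0$, $b=0$, $\tC=G$ and $\Gamma G$ symmetric. Then $R(z)GR(-z)^T=G+z(R_1G-GR_1^T)=G$. So $R$ is the $R$-matrix of a CohFT, and $\mathfrak g$ contains an element $Ce^{ay}$ with $C$ invertible.

Since $[z^{-1},\hy]=1$, the space $\mathfrak g$ is closed under the bracket $f\tf'-f'\tf$. The iterated brackets of $y+U$ with $Ce^{ay}$ span an infinite-dimensional space. Hence (a) cannot hold.\qed

\subsection{Proof of Theorem~\ref{theorem:rank one}}

{\it 1}. By Theorem~\ref{theorem:main}, if the hierarchy is bihamiltonian, then $\dim\fh_R=2$. Being closed under differentiation, $\fh_R$ is then the kernel of $(\frac{d}{dy}-a)(\frac{d}{dy}-b)$ for some $a,b$. Conversely, if $\fh_R$ contains such a kernel, then it contains two independent elements that do not vanish at $y=0$, and the hierarchy is bihamiltonian.

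The linear part of $D_{a,1}$ is $1-\frac{az}{2}$. So, by Lemma~\ref{lemma:exponential}, $e^{ay}\in\fh_R$ if and only if
$$
r(z)+r(\iota_az)=\log\Big(1-\frac{az}{2}\Big)-\frac12\log(1-az).
$$
Apply the linear map $z^k\mapsto\frac{\tau^k}{(k-1)!}$, $k\ge1$. It sends $\log(1-az)$ to $1-e^{a\tau}$, and it turns the substitution $z\mapsto\frac{z}{1-az}$ into multiplication by $e^{a\tau}$. Write the left-hand side of~\eqref{eq:R-matrix} as $\frac12-\mu(\tau)$. The condition becomes
\begin{gather}\label{eq:functional equation}
e^{-a\tau/2}\mu(\tau)+e^{a\tau/2}\mu(-\tau)=1.
\end{gather}

For $a\ne b$, this equation and the same equation with $b$ in place of $a$ form a nondegenerate linear system for $\mu(\tau)$ and $\mu(-\tau)$. The function $\mu(\tau)=(e^{-a\tau/2}+e^{-b\tau/2})^{-1}$ satisfies it, so it is the only solution.

Let $a=b$, and assume~\eqref{eq:functional equation}. Differentiating~\eqref{eq:exponential} with respect to $a$, we see that $ye^{ay}\in\fh_R$ if and only if the $a$-derivative of the left-hand side of~\eqref{eq:functional equation} vanishes. This gives $\mu(\tau)=\frac12e^{a\tau/2}$, which is again~\eqref{eq:R-matrix}.

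\medskip

{\it 2}. Take $f=b^{-2}e^{2by}$ and $\tf=b^{-2}e^{by}$. Since $SK_f=K_{f'}$, the coefficients of $K_f$ and $K_{\tf}$ are entire functions of $u$. The canonical coordinate is $m=e^{-bu}$, and in this coordinate the two metrics are $1$ and $m$. By Part~4 of Theorem~\ref{theorem:main}, the central invariant is $-\frac{b}{24}m$.

The pair~\eqref{eq:CH} has the same dispersionless limit, and its central invariant is $\frac m3$. The two invariants agree for $b=-8$, and for any $b\ne0$ after a rescaling of $\eps$. So the pairs are Miura equivalent. The dispersionless limit of a Camassa--Holm flow is a linear combination of the flows $\frac{u^d}{d!}u_x$. The corresponding combination of the DR flows is bihamiltonian and has the same dispersionless limit, so the two flows coincide.\qed

\begin{remark}
Let $(a,b)=(-16,-8)$, so that $r_1=3$ and $r_2=-8$. The root of $\tK-\rho K$ on constant functions is a Miura invariant. Part~3 of Corollary~\ref{corollary:singular} therefore gives $e^{8\varphi'(p)}=(1-\eps^2p^2)^{-1}$, that is,
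$$
\int_{\oM_{g,2}}\lambda_g\DR_g(-1,1)\,c^{R,1}_{g,2}=\frac{1}{8g(2g+1)},\qquad g\ge1.
$$
This can be checked against the direct computation in \cite{BXY26}, which gives $4I_2=\frac{r_1}{60}=\frac1{20}$ and $6I_3=\frac{r_1^2}{210}+\frac{r_2}{1120}=\frac1{28}$.
\end{remark}

\subsection{Proof of Theorem~\ref{theorem:realization}}

In the canonical coordinates write $\g=\diag(H_i^{-2})$. Put $\d_i:=\frac{\d}{\d\rho_i}$ and $\beta_{ij}:=H_i^{-1}\d_iH_j$ for $i\ne j$. Flatness of the two metrics means \cite{Fer01} that
\begin{gather*}
\d_k\beta_{ij}=\beta_{ik}\beta_{kj}\quad(k\ne i,j),\qquad\d_i\beta_{ij}+\d_j\beta_{ji}+\sum_{k\ne i,j}\beta_{ki}\beta_{kj}=0,\\
\rho_i\d_i\beta_{ij}+\rho_j\d_j\beta_{ji}+\tfrac12(\beta_{ij}+\beta_{ji})+\sum_{k\ne i,j}\rho_k\beta_{ki}\beta_{kj}=0.
\end{gather*}
Quasihomogeneity gives $E(H_i)=-(1+\frac a2)H_i$ and $E(\beta_{ij})=-\beta_{ij}$. Since the $\rho_i$ are distinct and nonzero, these equations express all the first derivatives of $H_i$ and $\beta_{ij}$ in terms of the functions themselves. So, for a given $a$, the pair is determined by the base point $\rho^0$ and the numbers
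$$
C_i:=(\rho_iH_i)^{-2}\big|_{\rho^0},\qquad\Gamma^i_j:=\rho_j\d_j\log H_i\big|_{\rho^0}\quad(i\ne j).
$$

\medskip

Let $R$ be given by Proposition~\ref{proposition:existence}, with $b:=a+1$ and $\tC_i:=\rho^0_iC_i$. Let $G_i:=24\gamma_iC_i(\rho_i^0)^{-a}$. By Theorem~\ref{theorem:main}, the operators $K_f$ and $K_{\tf}$, with $f=Ce^{ay}$ and $\tf=\tC e^{by}$, are compatible Hamiltonian structures of the DR hierarchy of $c^{R,G}$. They are eigenvectors of $S$ with eigenvalues $a$ and $a+1$.

The roots $\rho_i$ of this pair take the distinct values $\rho_i^0$ at the origin and satisfy $S\rho_i=\rho_i$. By \cite{Fer01}, there are coordinates in which both metrics are diagonal and each root depends only on the corresponding coordinate. Since $S\rho_i\ne0$ at the origin, the pair is semisimple. Moreover, $S=E$, so $\mathrm{Lie}_E\,\g=a\,\g$. At the origin $d\rho_i=\rho_i^0du^i$, so the pair has the required numbers $C_i$.

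\medskip

It remains to compute its numbers $\Gamma^i_j$. The flow $X^{[0]}_{j,0}$ is bihamiltonian, so it is diagonal in the canonical coordinates. Its velocities $v_i$ satisfy Tsarev's relation $\d_jv_i=(v_j-v_i)\d_j\log H_i$ for $i\ne j$ \cite{Tsa91}. At the origin $v_i=\delta_{i,j}$, and hence, for $i\ne j$,
$$
\rho_j\d_j\log H_i\big|_{\rho^0}=\frac{\d v_i}{\d u^j}\Big|_{u=0}=\int_{\oM_{0,4}}c^{R,G}_{0,4}(e^i\otimes e_i\otimes e_j\otimes e_j)=(R_1)^i_j=\Gamma^i_j.
$$
Indeed, the only tree contributing to this integral has one edge, which separates the two inputs $e_j$ from the other two legs.

So the dispersionless limit of $(K_f,K_{\tf})$ is the given pair. By Part~4 of Theorem~\ref{theorem:main}, along the line $u=ye$ we have $\rho_i=\rho_i^0e^y$ and
$$
c_i=\frac{G_i}{24\,C_i\,\rho^0_i\,e^{(a+1)y}}=\gamma_i\rho_i^{-a-1}.
$$
Since $c_i$ depends only on $\rho_i$, this concludes the proof.\qed

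\end{document}
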